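\documentclass[letterpaper]{amsart}
\usepackage{times}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Polytopal Graphs Without Rational Realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in every dimension $d\geq 4$, a convex polytope whose graph is not the graph of any rational polytope of any dimension. More generally, a graph can force any given real algebraic number into the field generated by the vertex coordinates. Among $d$-polytopes this already happens for graphs of maximum degree $d+1$. Both the dimension and the degree are best possible. The main step is a non-rational $4$-polytope whose facets are tetrahedra and pyramids over quadrilaterals, which sharpens a theorem of Richter-Gebert.
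\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A convex polytope is \emph{rational} if its vertices have rational coordinates. By Steinitz's theorem, every $3$-polytope is combinatorially equivalent to a rational one. In higher dimensions this fails. Perles found an $8$-polytope with twelve vertices that has no rational realization \cite[Section 5.5]{Gr}, and Mn\"ev's universality theorem \cite{Mn} showed that realization spaces of polytopes can be arbitrarily complicated. Richter-Gebert \cite{RG} proved universality in dimension four. In particular, no proper subfield of the real algebraic numbers suffices to realize all $4$-polytopes. See \cite{Zi08} for a survey and \cite{Do} for later constructions that fix the shape of a face.

These results concern face lattices. The equations that force irrational coordinates say that certain vertices lie in a common face of dimension at least two. The \emph{graph} of a polytope, formed by its vertices and edges, does not visibly impose any equation, and in general it determines neither the face lattice nor the dimension. For example, the graph of every cube of dimension at least four is the graph of a $4$-polytope \cite{JZ}. This leaves the question of whether every polytopal graph is the graph of \emph{some} rational polytope. To our knowledge, it has not been answered before.

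There are classes of polytopes in which the graph does determine the face lattice. Blind and Mani-Levitska \cite{BM} proved this for simple polytopes, and Kalai \cite{Ka} gave a short proof. However, simple polytopes always have rational realizations. Doolittle et al.\ \cite{DNPUY} showed that the result survives two non-simple vertices, but can fail for a $4$-polytope with three. Joswig \cite{Jo} observed that Kalai's proof applies to all polytopes if the vertex figures are supplied along with the graph.

In this paper we answer the question in the negative. For every real algebraic number $\alpha$ and every $d\geq 4$, we construct a $d$-polytope such that the vertex coordinates of any polytope with the same graph generate a field containing $\alpha$ (Theorem~\ref{thm:anydim}). In dimension four the graph can be chosen with all degrees equal to $4$ or $5$. In dimension $d$, degrees $d$ and $d+1$ suffice if only $d$-polytopes are allowed as realizations (Theorem~\ref{thm:degree}).

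The difficulty is to find a polytope that is degenerate enough to encode $\alpha$, yet so close to simple that its graph reveals its vertex figures. We do this on the polar side, by forcing $\alpha$ with a $4$-polytope in which no facet has more than five vertices (Theorem~\ref{thm:five}). Our tools here are those of Richter-Gebert \cite{RG}: gluing along pyramids, Lawrence extensions, tents, and two of his building blocks. We add two ideas. A thin ellipse turns any planar point configuration into conditions on the edge lines of a single polygon. Three tents over a pair of edges force these edges to be coplanar, so that large polygons remain planar after they have ceased to be faces. Since we need the building blocks under weaker hypotheses than combinatorial equivalence, we prove their properties in full.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:polygon} encodes a number in a polygon, Section~\ref{sec:five} builds the $4$-polytope, and Section~\ref{sec:graphs} passes to graphs. After a summary in Section~\ref{sec:summary}, the proofs of the auxiliary lemmas are collected in Section~\ref{sec:proofs}.

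\section{Background and Notation}\label{sec:background}

We refer to \cite{Gr,Zi95} for standard facts on polytopes. The \emph{field} $\Q(P)$ of a polytope $P$ is the subfield of $\R$ generated by the coordinates of its vertices. Some coordinate projection maps the affine hull of a $d$-polytope bijectively onto $\R^d$, and this does not enlarge the field. So we may assume that polytopes are full-dimensional. The \emph{polar} $P^*$ is taken with respect to the barycenter of the vertices. Its face lattice is opposite to that of $P$, and $\Q(P^*)\subseteq\Q(P)$.

Lines, planes and $3$-spaces are always taken in the projective closure $\PP^d$ of $\R^d$. Thus two coplanar lines meet. If $e$ and $f$ are distinct edges of a convex polygon, then $e\wedge f$ denotes the common point of their lines. No three edge lines of a convex polygon are concurrent. Two polytopes are \emph{projectively equivalent} if the cones over them are linearly isomorphic.

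The graph of a face is an induced subgraph of the graph of the polytope. A vertex of a $d$-polytope has degree at least $d$, and is \emph{simple} if its degree is $d$. Any two edges at a simple vertex lie in a common $2$-face. Hence every triangle of the graph through a simple vertex bounds a $2$-face, and every edge at a simple vertex lies in exactly $d-1$ two-dimensional faces.

To \emph{subdivide} a facet or ridge $F$ of $P$ is to add a vertex that lies beyond the facets containing $F$ and beneath all other facets. The faces of $P$ that do not contain $F$ remain faces, and all other proper faces of the new polytope are pyramids with the new apex \cite[Section 5.2]{Gr}. In particular, all new $2$-faces are triangles. Subdividing a facet replaces it by the pyramids over its own facets.

We will use the following weak form of realization.

\begin{definition}
A polytope $P'$ \emph{carries} a polytope $P$ if the graph of $P$ is identified with a subgraph of the graph of $P'$ in such a way that
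\begin{enumerate}
\item the vertices of each $2$-face of $P$ are coplanar in $P'$, and
\item each $2$-face of $P$ with at most four vertices corresponds to a $2$-face of $P'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:basic}
Let $P'$ be a polytope.
\begin{enumerate}
\item If a cycle in the graph of $P'$ lies in a plane, then it bounds a convex polygon, and the plane contains no other vertex of $P'$.
\item Three distinct $2$-faces of $P'$ with a common edge do not lie in a $3$-space.
\end{enumerate}
\end{lemma}

\begin{proof}
A face of $P'$ that lies in a subspace $\Sigma$ is also a face of $P'\cap\Sigma$. In (1), the cycle therefore consists of edges of the polygon $P'\cap\Sigma$, so it is the entire boundary of that polygon. For (2), an edge of a polytope of dimension at most three lies in at most two $2$-faces.
\end{proof}

\section{Encoding a Number in a Polygon}\label{sec:polygon}

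For the rest of the paper, $\alpha$ is a fixed real algebraic number. We start from the classical encoding of arithmetic by incidences, due to von Staudt and used in this way by Mac Lane \cite{ML}. We need a version with very weak nondegeneracy assumptions, which is proved in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:staudt}
There is a finite non-collinear set $\mathcal C\subset\PP^2$ with the following property. Let $K\subseteq\R$ be a field, and suppose that some injective map $\mathcal C\to\PP^2(K)$ sends collinear triples to collinear triples and has non-collinear image. Then $\alpha\in K$.
\end{lemma}

Our next goal is to represent the points of $\mathcal C$ by pairs of edges of a convex polygon. The building blocks of Section~\ref{sec:five} can test the collinearity of three such points only if the six edges come in a particular order.

\begin{definition}
Three disjoint pairs of edges of a polygon are \emph{nested} if their six edges can be numbered $e_1,\dots,e_6$ in cyclic order so that the pairs are $\{e_2,e_3\}$, $\{e_1,e_4\}$ and $\{e_5,e_6\}$. The nested triple is \emph{aligned} if $e_2\wedge e_3$, $e_1\wedge e_4$ and $e_5\wedge e_6$ are collinear.
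\end{definition}

\begin{theorem}\label{thm:polygon}
There are a convex polygon $G$ and a set $\mathcal T$ of aligned nested triples of $G$ with the following property. If $G'$ is a convex polygon whose edges have the same labels in the same cyclic order, and if all triples in $\mathcal T$ are aligned in $G'$, then $\alpha\in\Q(G')$.
\end{theorem}

\begin{proof}
Take $\mathcal C$ from Lemma~\ref{lem:staudt}, and call a line through two of its points a \emph{connecting line}. By the Sylvester--Gallai theorem, some connecting line $\ell_0$ contains exactly two points of $\mathcal C$. Make $\ell_0$ the line at infinity. Choose an affine line that misses $\mathcal C$ and is parallel to no other connecting line. A long enough segment of it meets every connecting line except $\ell_0$. Enclose this segment in the interior of an ellipse $E$, thin enough that all points of $\mathcal C$ lie outside $E$. Then $\ell_0$ misses $E$, and all other connecting lines pass through its interior.

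Each $p\in\mathcal C$ lies on two tangents to $E$. These $2|\mathcal C|$ tangents are distinct, since no connecting line is tangent to $E$. Let $G$ be the polygon that they circumscribe about $E$. It is bounded, because the two points on $\ell_0$ give two pairs of parallel tangents. The edges of $G$ are partitioned into pairs indexed by $\mathcal C$, and their cyclic order is that of the points of tangency.

The two points of tangency belonging to $p$ span a chord of $E$, which lies on the polar line of $p$. The polar lines of $p$ and $q$ meet in the pole of the line $pq$. This pole is inside $E$ if $pq=\ell_0$, and outside $E$ otherwise. So the chords of the two points on $\ell_0$ cross, and any other two chords are disjoint. The chords of three collinear points of $\mathcal C$ lie on lines through a common exterior point. One of them therefore separates the other two, which means that the three pairs of edges are nested. They are aligned by construction. Let $\mathcal T$ consist of all triples obtained in this way.

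Now let $G'$ be as in the statement and put $K=\Q(G')$. Send $p\in\mathcal C$ to the point $p'\in\PP^2(K)$ where the two corresponding edge lines of $G'$ meet. This map preserves collinear triples by hypothesis. It is injective because no three edge lines are concurrent.

It remains to see that the image is not collinear. The edge lines of $G'$ correspond to the vertices of its polar polygon, in the same cyclic order, and $p'$ corresponds to the line through two of these vertices. For the two points on $\ell_0$ the pairs of vertices interlace, so their lines meet inside the polar polygon. For any other two points they do not interlace, so their lines meet outside it. Thus these lines are not all concurrent, and the points $p'$ are not all collinear. Lemma~\ref{lem:staudt} gives $\alpha\in K$.
\end{proof}

\section{Polytopes with at Most Five Vertices per Facet}\label{sec:five}

In this section we enforce the conditions of Theorem~\ref{thm:polygon} by a $4$-polytope whose only non-triangular $2$-faces are quadrilaterals. By a \emph{square pyramid} we mean a pyramid over any convex quadrilateral.

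\begin{theorem}\label{thm:five}
There is a $4$-polytope $W$ with the following properties.
\begin{enumerate}
\item Every facet of $W$ is a tetrahedron or a square pyramid.
\item The four facets adjacent to a square pyramid along its triangles are tetrahedra, and cyclically consecutive ones are adjacent. Some tetrahedral facet is not of this kind for any square pyramid.
\item Every polytope $W'$ combinatorially equivalent to $W$ has $\alpha\in\Q(W')$.
\end{enumerate}
\end{theorem}

The proof uses four lemmas. The first three are adaptations of the connected sum, the forgetful transmitter and the polytope $X$ of \cite{RG}. Their proofs are in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:glue}
Let $P_1$ and $P_2$ be $d$-polytopes, where $d\geq4$.
\begin{enumerate}
\item Given a projective equivalence between a facet of $P_1$ and a facet of $P_2$, there is a $d$-polytope whose boundary complex is obtained by identifying these facets and removing their relative interior.
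\item Let $d=4$. Given a projective equivalence between a $2$-face of $P_1$ and a $2$-face of $P_2$, there is a $4$-polytope whose boundary complex contains the $2$-skeleta of $P_1$ and $P_2$, identified along these $2$-faces.
\end{enumerate}
In both cases, the faces inherited from $P_1$ and $P_2$ change only by projective equivalences.
\end{lemma}

We refer to the operation in (2) as \emph{attaching} $P_2$ to $P_1$. The common $2$-face survives, so any number of polytopes can be attached along it.

Let $J$ be a set of at least three edges of a polygon $G$. Keeping only the corresponding inequalities in the cone over $G$ gives a pointed cone. It is the cone over a polygon $G_J$, defined up to projective equivalence, whose edges are labeled by $J$ in the inherited cyclic order.

\begin{lemma}\label{lem:transmit}
There is a $4$-polytope $A(G,J)$ with $2$-faces projectively equivalent to $G$ and $G_J$ such that the following holds in every polytope that carries it. Some projective isomorphism from the plane of $G$ to the plane of $G_J$ sends the line of edge $j$ to the line of edge $j$, for all $j\in J$.
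\end{lemma}

\begin{lemma}\label{lem:roof}
Let $H$ be a convex hexagon with consecutive edges $e_1,\dots,e_6$ such that $e_2\wedge e_3$, $e_1\wedge e_4$ and $e_5\wedge e_6$ are collinear. There is a $4$-polytope $B(H)$ with a $2$-face projectively equivalent to $H$ such that this collinearity holds in every polytope that carries $B(H)$.
\end{lemma}

The fourth lemma is what allows us to dispense with large $2$-faces. Let $e$ and $f$ be disjoint edges of a convex polygon $C$. The point $e\wedge f$ is outside $C$, so after a projective transformation $e$ and $f$ are parallel. Take a segment $L$ parallel to them and outside the plane of $C$. The \emph{tent} $\conv(C\cup L)$ is a $3$-polytope. Among its $2$-faces are $C$ and the quadrilaterals $\conv(e\cup L)$ and $\conv(f\cup L)$. Let $T(C,e,f)$ be the $4$-dimensional pyramid over this tent.

\begin{lemma}\label{lem:tents}
Let $e,f,L_1,L_2,L_3$ be pairwise disjoint edges of a polytope. Suppose that $\conv(e\cup L_k)$ and $\conv(f\cup L_k)$ are $2$-faces for $k=1,2,3$. Then $e$ and $f$ are coplanar.
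\end{lemma}

\begin{proof}
Otherwise the lines of $e$ and $f$ are disjoint and span a $3$-space $\Sigma$. The line of $L_k$ meets both of them, necessarily in distinct points, and so lies in $\Sigma$. Then the three $2$-faces $\conv(e\cup L_k)$ lie in $\Sigma$, contrary to Lemma~\ref{lem:basic}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Take $G$ and $\mathcal T$ from Theorem~\ref{thm:polygon}, and start with a twofold pyramid over $G$. For each triple in $\mathcal T$, let $J$ be the set of its six edges. The hexagon $G_J$ satisfies the hypothesis of Lemma~\ref{lem:roof}. Attach $A(G,J)$ along $G$, and then attach $B(G_J)$ along the face $G_J$ of $A(G,J)$. Call the resulting polytope $P_1$.

Suppose that $P'$ carries $P_1$. By Lemma~\ref{lem:basic}(1), the vertices of $G$ form a convex polygon in $P'$ with the same cyclic order of edges. By Lemmas~\ref{lem:transmit} and~\ref{lem:roof}, all triples in $\mathcal T$ are aligned in this polygon. Theorem~\ref{thm:polygon} therefore shows that
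\begin{equation}\label{eq:carry}
P'\text{ carries }P_1\quad\Longrightarrow\quad\alpha\in\Q(P').
\end{equation}

We now modify $P_1$ in four steps.
\begin{enumerate}
\item[(a)] For every $2$-face $C$ of $P_1$ with at least five vertices, and every two edges $e,f$ of $C$ with exactly one edge between them, attach three copies of $T(C,e,f)$ along $C$. Call the result $P_2$.
\item[(b)] Subdivide, one after another, all $2$-faces of $P_2$ with at least five vertices. All $2$-faces of the result $P_3$ are triangles or quadrilaterals.
\item[(c)] Subdivide every facet of $P_3$. The facets of the result $P_4$ are pyramids over the $2$-faces of $P_3$.
\item[(d)] Subdivide every facet of $P_4$ that is a square pyramid. The result is $W$.
\end{enumerate}
Step (d) replaces a square pyramid with apex $z$ by a square pyramid with a new apex $z'$ and four tetrahedra arranged around the edge $zz'$. It leaves the tetrahedra of $P_4$ untouched, and there are such tetrahedra because $P_3$ has triangular $2$-faces. This proves (1) and (2).

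Steps (b)--(d) destroy no vertex, edge, triangle or quadrilateral of $P_2$. So all of these correspond to faces of any polytope $W'$ that is combinatorially equivalent to $W$. Let $C$ be a $2$-face of $P_1$ with at least five vertices. By step (a) and Lemma~\ref{lem:tents}, any four consecutive vertices of $C$ are coplanar in $W'$. No three vertices of a polytope are collinear, so all these planes coincide. Thus $W'$ carries $P_1$, and (3) follows from \eqref{eq:carry}.
\end{proof}

\section{Non-Rational Graphs}\label{sec:graphs}

We now show that the graph of $W^*$ determines its face lattice. We first keep the dimension fixed, and then remove this restriction.

\subsection{Realizations in a given dimension}

For a vertex $v$ of a face $F$ of a polytope $P$, let $N_F(v)$ be the set of neighbors of $v$ in $F$. The family
\[
\mathcal N_P(v):=\{N_F(v)\,:\,F\text{ is a face of }P\text{ containing }v\}
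\]
is the face lattice of the vertex figure at $v$, with its vertices labeled by the neighbors of $v$. The next lemma is Joswig's extension \cite{Jo} of Kalai's argument \cite{Ka}. We recall its proof in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:joswig}
If two polytopes $P$ and $P'$ have the same graph and $\mathcal N_P(v)=\mathcal N_{P'}(v)$ for all vertices $v$, then their faces have the same vertex sets.
\end{lemma}

\begin{definition}
A graph is \emph{$d$-braced} if all its degrees are $d$ or $d+1$, and every vertex of degree $d+1$ has four neighbors of degree $d$ that form a cycle.
\end{definition}

\begin{lemma}\label{lem:braced}
Any two $d$-polytopes with the same $d$-braced graph are combinatorially equivalent.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:joswig}, it suffices to show that the graph of such a polytope $P$ determines each $\mathcal N_P(v)$. If $v$ is simple, then $\mathcal N_P(v)$ consists of all sets of neighbors of $v$.

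Let $v$ have degree $d+1$, and let $n_1n_2n_3n_4$ be a cycle of simple neighbors. The vertex figure $V$ at $v$ is a $(d-1)$-polytope with $d+1$ vertices. Up to scale, its vertices satisfy exactly one affine dependence, which has at least two positive and at least two negative coefficients. If two vertices of $V$ are not adjacent, then their midpoint is a convex combination that involves other vertices. So these two vertices are exactly the positive part or exactly the negative part of the dependence.

The edge $vn_i$ lies in exactly $d-1$ two-dimensional faces of $P$. Thus $n_i$ has degree $d-1$ in $V$, and so has a non-neighbor there. Since this holds for four vertices, both parts of the dependence have two elements, and their union is $\{n_1,\dots,n_4\}$. Hence $V$ is an iterated pyramid over a quadrilateral with these vertices. The triangles $vn_in_{i+1}$, with indices modulo $4$, are $2$-faces of $P$. So the edges of the quadrilateral are the pairs $n_in_{i+1}$, and $\mathcal N_P(v)$ is determined.
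\end{proof}

\begin{theorem}\label{thm:degree}
For every real algebraic number $\alpha$ and every $d\geq4$ there is a $d$-polytope $Q_d$ with all vertex degrees at most $d+1$, such that every $d$-polytope $Q'$ with the same graph is combinatorially equivalent to $Q_d$ and has $\alpha\in\Q(Q')$. For $d=4$, the assumption on the dimension of $Q'$ can be dropped.
\end{theorem}

\begin{proof}
Take $W$ from Theorem~\ref{thm:five}. By parts (1) and (2) of that theorem, the graph of $W^*$ is $4$-braced, and some simple vertex lies on none of the required $4$-cycles. Taking the product with a simplex $\Delta_{d-4}$ of dimension $d-4$ raises every degree by $d-4$. So the graph of $W^*\times\Delta_{d-4}$ is $d$-braced, and again some simple vertex lies on none of the required cycles. Let $Q_d$ be obtained by truncating this vertex. Its graph is still $d$-braced, and it has a simplex facet, which we will use later.

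Let $Q'$ be a $d$-polytope with the same graph. By Lemma~\ref{lem:braced} it is combinatorially equivalent to $Q_d$. If $d\geq5$, then one of the copies of $W^*$ in the product is untouched by the truncation. So $Q'$ has a face combinatorially equivalent to $W^*$, and Theorem~\ref{thm:five}(3), applied to the polar of this face, gives $\alpha\in\Q(Q')$.

If $d=4$, then the polar of $Q'$ is combinatorially $W$ with one facet subdivided. This subdivision keeps all edges, triangles and quadrilaterals of $W$ as faces. These are the only faces used in the proof of Theorem~\ref{thm:five}(3), so again $\alpha\in\Q(Q')$.

Finally, the graph of $Q_4$ has a vertex of degree four. Like the graph of every $4$-polytope, it contains a subdivision of $K_5$ \cite[Section 11.1]{Gr} and is not planar. So every polytope with this graph has dimension four.
\end{proof}

\begin{remark}
Theorem~\ref{thm:degree} is sharp in both parameters. For $d\leq3$, every $d$-polytope has a rational realization \cite[Lecture 4]{Zi95}. A $d$-polytope of maximum degree $d$ is simple, so a small rational perturbation of its facet hyperplanes preserves its combinatorial type.
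\end{remark}

\subsection{Realizations in any dimension}

For $d\geq5$, we have not excluded that the graph of $Q_d$ belongs to a polytope of smaller dimension, where Lemma~\ref{lem:braced} says nothing. We rule out such realizations by adding Klee's example of a graph that determines the dimension.

Let $\mu(n,e)$ be the number of facets of the cyclic $e$-polytope with $n$ vertices. Klee's separation theorem \cite{Kl} (see also \cite[Section 11.4]{Gr}), combined with the upper bound theorem \cite{Mc}, states that deleting $n\geq e+1$ vertices from the graph of an $e$-polytope leaves at most $\mu(n,e)$ components.

\begin{theorem}\label{thm:anydim}
For every real algebraic number $\alpha$ and every $d\geq4$ there is a $d$-polytope $Z$ such that every polytope $Z'$ with the same graph has dimension $d$ and satisfies $\alpha\in\Q(Z')$. If $\alpha$ is irrational, then no rational polytope has the graph of $Z$.
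\end{theorem}

\begin{proof}
As $n\to\infty$, we have $\mu(n,2k)\sim n^k/k!$ and $\mu(n,2k+1)\sim 2n^k/k!$. Fix $n>d$ such that $\mu(n,d)>\mu(n,e)$ for all $2\leq e<d$. Subdivide all but one of the facets of the cyclic $d$-polytope with $n$ vertices. Using Lemma~\ref{lem:glue}(1), glue the remaining facet to the simplex facet of $Q_d$, and call the result $Z$. Let $U$ be the set of $d$ identified vertices. They are pairwise adjacent, and they separate the other vertices of $Q_d$ from the rest of the graph.

Let $Z'$ have the same graph as $Z$. There are vertices of degree $d$, so $\dim Z'\leq d$. Deleting the $n$ vertices of the cyclic polytope leaves at least $\mu(n,d)$ components. By Klee's theorem, $\dim Z'=d$.

We now use the argument of Balinski \cite{Ba}. Let $h$ be a nonconstant affine function that vanishes on $U$ in $Z'$. If there are vertices with $h>0$, then they induce a connected subgraph, and every vertex with $h=0$ has a neighbor among them. The same holds for $h<0$. If $h$ vanished at a vertex outside $U$, then deleting $U$ would leave a connected graph, which it does not. So $U$ spans a unique hyperplane, and this hyperplane contains no other vertex. The vertices on its two sides form the two components left by deleting $U$, and no edge crosses it.

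Cutting $Z'$ along this hyperplane therefore creates no new vertices. It creates no new edges either, because the vertices in $U$ are already pairwise adjacent. One of the two pieces is a $d$-polytope with the graph of $Q_d$, and its vertices are vertices of $Z'$. Theorem~\ref{thm:degree} gives $\alpha\in\Q(Z')$.
\end{proof}

\section{Summary}\label{sec:summary}

In every dimension $d\geq4$, no proper subfield of the real algebraic numbers suffices to realize all graphs of $d$-polytopes, even if the face lattice and the dimension are allowed to change. In dimension four this holds for graphs of maximum degree five, whereas every $4$-regular graph of a $4$-polytope has a rational realization.

On the polar side, quadrilaterals are the only non-triangular $2$-faces needed to encode an algebraic number in a $4$-polytope, and square pyramids are the only non-simplicial facets needed. Surrounding each square pyramid by tetrahedra makes this structure visible in the graph of the polar. Our examples are large, and we have not determined the smallest graph without a rational realization.

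\section{Technical Proofs}\label{sec:proofs}

Here we prove the lemmas that were only stated above, in their order of appearance.

\subsection*{Proofs from Section~\ref{sec:polygon}}

\begin{proof}[Proof of Lemma~\ref{lem:staudt}]
Choose a nonzero integer polynomial $f$ with $f(\alpha)=0$, and an integer polynomial $g$ that is positive at $\alpha$ and negative at all other real roots of $f$. Put $\beta=\sqrt{g(\alpha)}$. Let $S\subset\R$ be a finite set containing $0,1,-1,\alpha,\beta$ and all intermediate results in an evaluation of $f(\alpha)$ and $g(\alpha)-\beta^2$ from these numbers by additions and multiplications. Let $\mathcal C$ consist of the grid $S\times S$, the point $Y$ at infinity on the vertical lines, and the points $I_m$ at infinity on the lines of slope $m\in S$. Write $O=(0,0)$ and $X=I_0$.

Let $p\mapsto p'$ be a map as in the statement. If $O',X',Y'$ were on one line, then this line would contain the images of all points on the two axes and at infinity. It would also contain the image of every $(a,b)$, since that point is on the line through $(a,0)$ and $Y$. So $O',X',Y'$ are not collinear. After a projective transformation over $K$, they equal $O,X,Y$.

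By injectivity, $(a,0)'=(\varphi(a),0)$ and $(0,b)'=(0,\psi(b))$ for injective maps $\varphi,\psi\colon S\to K$ that vanish at $0$. Rescale the axes so that $\varphi(1)=\psi(1)=1$. The horizontal and vertical lines give $(a,b)'=(\varphi(a),\psi(b))$, and the diagonal gives $\varphi=\psi$. The line through $O$ and $(1,m)$ shows that $I_m'$ is the point at infinity of slope $\varphi(m)$. The points $(0,b)$, $(a,ma+b)$ and $I_m$ are collinear, so
\[
\varphi(ma+b)=\varphi(m)\varphi(a)+\varphi(b)\qquad\text{whenever }m,\,a,\,b,\,ma+b\in S.
\]
Thus $\varphi$ respects all sums and products that stay in $S$, and in particular $\varphi(-1)=-1$. It follows that $f(\varphi(\alpha))=0$ and $g(\varphi(\alpha))=\varphi(\beta)^2\geq0$. Hence $\alpha=\varphi(\alpha)\in K$.
\end{proof}

\subsection*{Proofs from Section~\ref{sec:five}}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
(1) By linear isomorphisms, place the cones $K_1,K_2$ over $P_1,P_2$ in $\R^d\times\R$, with coordinates $(x,t)$, as follows. The cone $K_1$ lies in $t\leq0$, the cone $K_2$ lies in $t\geq0$, and the two given facets become the same cone $K_0$ in $t=0$, identified as prescribed. Take $(c,0)$ in the relative interior of $K_0$, and apply the map
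\[
(x,t)\mapsto(x+\lambda|t|c,\;t).
\]
It is a linear isomorphism on each of the two cones, and it fixes $K_0$.

Let $f(x)+bt\geq0$ define a facet of $K_2$ other than $K_0$. Then $f(c)>0$, and the transformed inequality is $f(x)+(b-\lambda f(c))t\geq0$. At the image of a generator $(x,t)$ of $K_1$ with $t<0$, its left side equals
\[
f(x)+bt+2\lambda|t|f(c),
\]
which is positive for large $\lambda$. The same holds with $K_1$ and $K_2$ interchanged. So for large $\lambda$, each transformed facet inequality other than that of $K_0$ holds on both cones, and is strict on the other cone outside $K_0$. The union of the two transformed cones is the solution set of all these inequalities. It is a pointed convex cone with the required facets.

(2) In each polytope, subdivide a facet containing the given $2$-face. This keeps the $2$-skeleton and creates a facet that is a pyramid over the $2$-face. The cone over a pyramid is the direct sum of a ray and the cone over the base. So the projective equivalence of the bases extends to the pyramids, and we apply (1).
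\end{proof}

The next two proofs use the \emph{Lawrence extension} of a $3$-polytope $R\subset\R^3$ at a point $o\in\R^3\setminus R$. This is the $4$-polytope
\[
\Lambda(R,o):=\conv\bigl((R\times\{0\})\cup\{y,y'\}\bigr),\qquad y=(o,1),\quad y'=(o,2).
\]
It has $R$ as a facet. Suppose that the line of an edge $u$ of $R$ passes through $o$. An affine function that is nonnegative on $R$ and vanishes there exactly on $u$ also vanishes at $o$. Regarded as a function on $\R^4$, it shows that $\conv(u\cup\{y,y'\})$ is a face of $\Lambda(R,o)$. This face is a quadrilateral with opposite edges $u$ and $yy'$. Therefore, in every polytope that carries $\Lambda(R,o)$, the line $L$ through $y$ and $y'$ meets the line of $u$ in exactly one point.

\begin{proof}[Proof of Lemma~\ref{lem:transmit}]
Choose affine coordinates in which $G\subseteq G_J$ are both bounded, and let $f_i\geq0$ be the edge inequalities of $G$. Take $\lambda>0$ such that $f_i+\lambda>0$ on $G_J$ for all $i$, and put
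\[
R=\{(x,t)\in G_J\times[0,1]\,:\,f_i(x)+\lambda t\geq0\text{ for all }i\notin J\}.
\]
The bottom face of $R$ is $G$. Near $t=1$, the polytope $R$ agrees with the prism over $G_J$. So its top face is $G_J$, and it has a vertical edge below each top vertex. For $j\in J$, the side face $C_j$ in the plane $f_j=0$ contains two consecutive vertical edges, as well as the edges labeled $j$ of the top and bottom faces. The vertical lines meet at a point at infinity. Move this point to a finite point $o$ by a projective transformation of $R$, and let $A(G,J)=\Lambda(R,o)$.

Consider a polytope that carries $A(G,J)$. By Lemma~\ref{lem:basic}(1), the line $L$ does not lie in the plane of $C_j$, so it meets this plane in at most one point. Since $L$ meets the lines of both vertical edges of $C_j$, it meets them in the same point. Going around the side faces, we find one point $o'\in L$ that lies in the planes of all the $C_j$.

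The plane of $C_j$ meets the top plane exactly in the line of top edge $j$, and the bottom plane exactly in the line of bottom edge $j$. No three edge lines of a convex polygon are concurrent, so $o'$ is in neither of these two planes. The $3$-space spanned by $o'$ and the top plane contains every $C_j$, and hence the bottom plane. Central projection from $o'$ within this $3$-space is the required isomorphism.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:roof}]
The points $v=e_2\wedge e_3$ and $w=e_5\wedge e_6$ are vertices of $H$, while $e_1\wedge e_4$ lies outside $H$. Send this last point to infinity. We may then assume that $H$ lies in $\R^2\times\{0\}$, that $v=(-1,0,0)$ and $w=(1,0,0)$, and that $e_1$ and $e_4$ are parallel to $vw$. Put
\[
a=(-\tfrac12,0,\tfrac12),\qquad b=(\tfrac12,0,\tfrac12),\qquad o=(0,0,1),
\]
and let $R=\conv(H\cup\{a,b\})$. The outer normals of $e_2,e_3$ in the plane of $H$ have negative first coordinate, those of $e_5,e_6$ have positive first coordinate, and those of $e_1,e_4$ have first coordinate zero. Hence the $2$-faces of $R$ are the hexagon $H$, the quadrilaterals joining $ab$ to $e_1$ and $e_4$, the triangles joining $a$ to $e_2$ and $e_3$, and the triangles joining $b$ to $e_5$ and $e_6$. The lines of the edges $va$ and $wb$ pass through $o$. Let $B(H)=\Lambda(R,o)$.

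Consider a polytope that carries $B(H)$. Let $\Pi$ be the plane of the hexagon, which does not contain $a$. Let $\Sigma$ be the $3$-space spanned by $\Pi$ and $a$. It contains $b$, because the quadrilateral on $e_1$ is planar. The two triangles on the edge $va$ lie in $\Sigma$. By Lemma~\ref{lem:basic}(2), the quadrilateral with vertices $v,a,y,y'$ does not, so $L$ meets $\Sigma$ in at most one point. The lines $va$ and $wb$ both meet $L$, so both pass through that point. Therefore $v,w,a,b$ lie in a plane $\Gamma$, and $\Gamma\cap\Pi$ is the line $vw$.

The line $ab$ meets the lines of $e_1$ and $e_4$, and it meets $\Pi$ in at most one point. So it passes through $e_1\wedge e_4$. This point lies in $\Gamma\cap\Pi$, and hence is collinear with $v$ and $w$.
\end{proof}

\subsection*{Proofs from Section~\ref{sec:graphs}}

\begin{proof}[Proof of Lemma~\ref{lem:joswig}]
Given a linear order of the vertices, call $v$ a \emph{peak} of a face $F$ if $v\in F$ and all elements of $N_F(v)$ precede $v$. The total number of pairs consisting of a face and one of its peaks depends only on the order and on the families $\mathcal N(v)$. So it is the same for $P$ and $P'$.

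Every nonempty face has a peak, namely its last vertex. For an order given by a generic linear function on the polytope, every nonempty face has exactly one. Thus, in either polytope, the orders that minimize the number of pairs are exactly those for which every nonempty face has a unique peak. These orders are consequently the same for $P$ and $P'$.

Let $F$ be a nonempty face of $P$. Choose a generic linear function on $P$ for which the vertices of $F$ come first, and let $v$ be the last of them. Let $F'$ be the face of $P'$ containing $v$ with $N_{F'}(v)=N_F(v)$. The dimension of a face is its rank in $\mathcal N(v)$, so $\dim F'=\dim F$. Since $v$ is a peak of $F'$, it is the last vertex of $F'$. Hence every vertex of $F'$ belongs to $F$.

By symmetry, the vertex set of $F'$ contains that of a face of $P$ of the same dimension. This face is contained in $F$ and so equals $F$. Thus $F$ and $F'$ have the same vertices. Interchanging $P$ and $P'$ completes the proof.
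\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba}
M.~L. Balinski.
\newblock On the graph structure of convex polyhedra in $n$-space.
\newblock {\em Pacific Journal of Mathematics}, 11:431--434, 1961.

\bibitem{BM}
R.~Blind and P.~Mani-Levitska.
\newblock Puzzles and polytope isomorphisms.
\newblock {\em Aequationes Mathematicae}, 34:287--297, 1987.

\bibitem{Do}
M.~G. Dobbins.
\newblock Antiprismlessness, or: reducing combinatorial equivalence to projective equivalence in realizability problems for polytopes.
\newblock {\em Discrete \& Computational Geometry}, 57:966--984, 2017.

\bibitem{DNPUY}
J.~Doolittle, E.~Nevo, G.~Pineda-Villavicencio, J.~Ugon, and D.~Yost.
\newblock On the reconstruction of polytopes.
\newblock {\em Discrete \& Computational Geometry}, 61:285--302, 2019.

\bibitem{Gr}
B.~Gr\"unbaum.
\newblock {\em Convex Polytopes}.
\newblock Springer, second edition, 2003.

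\bibitem{Jo}
M.~Joswig.
\newblock Reconstructing a non-simple polytope from its graph.
\newblock In {\em Polytopes: Combinatorics and Computation}, pages 167--176. Birkh\"auser, 2000.

\bibitem{JZ}
M.~Joswig and G.~M. Ziegler.
\newblock Neighborly cubical polytopes.
\newblock {\em Discrete \& Computational Geometry}, 24:325--344, 2000.

\bibitem{Ka}
G.~Kalai.
\newblock A simple way to tell a simple polytope from its graph.
\newblock {\em Journal of Combinatorial Theory, Series A}, 49:381--383, 1988.

\bibitem{Kl}
V.~Klee.
\newblock A property of $d$-polyhedral graphs.
\newblock {\em Journal of Mathematics and Mechanics}, 13:1039--1042, 1964.

\bibitem{ML}
S.~Mac Lane.
\newblock Some interpretations of abstract linear dependence in terms of projective geometry.
\newblock {\em American Journal of Mathematics}, 58:236--240, 1936.

\bibitem{Mc}
P.~McMullen.
\newblock The maximum numbers of faces of a convex polytope.
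\newblock {\em Mathematika}, 17:179--184, 1970.

\bibitem{Mn}
N.~E. Mn\"ev.
\newblock The universality theorems on the classification problem of configuration varieties and convex polytopes varieties.
\newblock In {\em Topology and Geometry: Rohlin Seminar}, Lecture Notes in Mathematics 1346, pages 527--543. Springer, 1988.

\bibitem{RG}
J.~Richter-Gebert.
\newblock {\em Realization Spaces of Polytopes}.
\newblock Lecture Notes in Mathematics 1643. Springer, 1996.

\bibitem{Zi95}
G.~M. Ziegler.
\newblock {\em Lectures on Polytopes}.
\newblock Springer, 1995.

\bibitem{Zi08}
G.~M. Ziegler.
\newblock Nonrational configurations, polytopes, and surfaces.
\newblock {\em The Mathematical Intelligencer}, 30(3):36--42, 2008.

\end{thebibliography}

\end{document}
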